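\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
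\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{Fr\"olicher spectral sequence and Hodge structures on the cohomology of compact quotients of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent We prove that $E_2=E_\infty$ in the Fr\"olicher spectral sequence of every compact quotient of a flag domain $D$, in particular of a period domain. The second page is a sum of cohomology groups of irreducible homogeneous bundles, which extends the Eichler--Shimura--Faltings decomposition to these, in general non-K\"ahler, manifolds. We compute this page and determine exactly when the de Rham cohomology carries a pure Hodge structure. Degeneration also holds for compact quotients of $D\times L$, with $L$ a complex Lie group. When $D$ is a point, this is a conjecture of Kasuya and Stelzig.
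\end{abstract}

\section{Introduction}
The manifolds studied in this article are the compact quotients $X=\Gamma\backslash D$ of flag domains $D=G/V$. Here $G$ is a connected linear real semisimple Lie group, $V$ is a compact subgroup which is the centraliser of a torus, $D$ carries a $G$-invariant complex structure, and $\Gamma\subseteq G$ is a torsion-free cocompact lattice. These manifolds were introduced by Griffiths and Schmid \cite{GS}, and they include the compact quotients of all period domains.

Let $K\supseteq V$ be a maximal compact subgroup. One calls $D$ \emph{classical} if $D\to G/K$ is holomorphic for some invariant complex structure on $G/K$. In that case $X$ is projective. Most period domains are non-classical, and then $X$ is not algebraic (see \cite{GRT} for simple $G$, and \cite{CT} for K\"ahler metrics). We ask how much of Hodge theory survives on $X$.

Kasuya and Stelzig \cite{KS} studied this question for compact quotients of complex Lie groups. For solvable and for semisimple groups they proved that the Fr\"olicher spectral sequence degenerates at the second page and decided when the de Rham cohomology is pure. They conjectured degeneration for all complex Lie groups. On general locally homogeneous complex manifolds there can be higher differentials \cite{Pi,BR}. Among non-classical flag domains, the only cases we know to have been treated are the twistor spaces of real and complex hyperbolic $4$-manifolds, which are covered by Eastwood and Singer \cite{ES}.

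Our first result treats all flag domains and allows coefficients. Let $E$ be an irreducible finite-dimensional representation of $G$, viewed as a local system on $X$. Kostant's theorem attaches to $E$ irreducible homogeneous holomorphic bundles $\cE_w$, indexed by a subset $W^V$ of the Weyl group (see section \ref{sec: flag}). We write $\ell(w)$ for the length of $w$.

\begin{thmintro}\label{thm: deg}
The Fr\"olicher spectral sequence
\[E_1^{p,q}=H^q(X,\Omega^p\otimes E)\Longrightarrow H^{p+q}(X,E)\]
degenerates at the second page, and there are natural isomorphisms
\[
\operatorname{gr}_F^pH^{p+q}(X,E)=E_2^{p,q}\cong\bigoplus_{w\in W^V,\ \ell(w)=p}H^q(X,\cE_w).
\]
\end{thmintro}

For the upper half plane this is the Eichler--Shimura isomorphism, and for Hermitian symmetric $D$ it is the decomposition of Faltings \cite{Fa}. Corollary \ref{cor: formula} gives the dimensions of the spaces $E_2^{p,q}$. Theorem \ref{thm: deg} implies degeneration at the second page for \emph{every compact locally homogeneous Hermitian manifold with non-zero Euler characteristic} (Theorem \ref{thm: euler}).

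Purity depends on the lattice. Let $\fg=\fk\oplus\fm$ be the complexified Cartan decomposition. The complex structure of $D$ restricts to an endomorphism $J$ of $\fm$. Denote by $\fk_J$ the sum of the simple ideals of $\fk$ that do not commute with $J$, so that $D$ is classical exactly when $\fk_J=0$. Recall that the cohomology of $\Gamma$ is carried by the modules $A_\fq$ of Vogan and Zuckerman, where $\fq\subseteq\fg$ is a parabolic subalgebra with nilradical $\fu$ (see section \ref{sec: reps}).

\begin{thmintro}\label{thm: pure}\mbox{}
\begin{enumerate}
\item $X$ is a page-$1$-$\del\delbar$-manifold if and only if $\fu\cap\fm$ is stable under $\fk_J$ for every $A_\fq$ occurring in $L^2(\Gamma\backslash G)$.
\item If $\fk_J=\fk$, this holds if and only if $H^\bullet(\fg,\fk;\C)\to H^\bullet(\Gamma,\C)$ is an isomorphism.
\item If $D$ is non-classical, then $X$ has a finite cover whose de Rham cohomology is not pure.
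\end{enumerate}
\end{thmintro}

The condition in the second part is the one found in \cite{KS} for complex semisimple groups. Our last result covers flag domains and complex Lie groups together.

\begin{thmintro}\label{thm: mixed}
Assume that $G$ has no compact factors. Let $L$ be a simply connected complex Lie group on which $G$ acts by holomorphic automorphisms fixing a Levi subgroup pointwise. For every cocompact lattice $\Gamma\subseteq G\ltimes L$ acting freely on $D\times L$, the Fr\"olicher spectral sequence of $\Gamma\backslash(D\times L)$ degenerates at the second page.
\end{thmintro}

The lattice need not split as a product. For trivial $G$, this is the conjecture of \cite{KS}.

The proof of Theorem \ref{thm: deg} splits the double complex of forms according to the Casimir operator. On all eigenspaces but one, the homotopy behind Wigner's lemma kills the second page. On the remaining one, we identify the first page with the cohomology of the cells of certain smooth projective varieties, and all differentials vanish by parity. This last computation extends Schmid's formula for the discrete series \cite{Sc}, for which a proof by localisation is given in \cite{MR}. Parity vanishing of this kind goes back to Vogan \cite{Vo}.

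\section{Preliminaries}
\subsection{Double Complexes}
Let $A=(A^{\bullet,\bullet},\del,\delbar)$ be a bounded double complex with total differential $d$. The filtrations by the first and by the second degree are denoted by $F$ and $\bar F$, and $E_r(A)$ is the spectral sequence of $F$. The cohomology of $A$ is \emph{pure} if $H^k(A)=\bigoplus_{p+q=k}(F^p\cap\bar F^q)H^k(A)$ for all $k$. A compact complex manifold is a \emph{page-$1$-$\del\delbar$-manifold} if its double complex of forms satisfies $E_2=E_\infty$ and has pure cohomology \cite{PSU}.

Each of these two properties holds for a direct sum exactly when it holds for all summands. By the K\"unneth formula, $E_2=E_\infty$ is preserved by tensor products.

\begin{lem}\label{lem: homotopy}
Let $h=h'+h''$ be a sum of operators of bidegrees $(-1,0)$ and $(0,-1)$ on $A$. If $\varphi=dh+hd$ preserves bidegrees, then it induces zero on $E_2(A)$.
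\end{lem}
\begin{proof}
Comparing bidegrees gives $\delbar h'+h'\delbar=0$ and $\varphi=(\del h'+h'\del)+(\delbar h''+h''\delbar)$. So $h'$ acts on $E_1(A)$ and is a null-homotopy of $\varphi$ on $(E_1(A),d_1)$.
\end{proof}

\subsection{Flag Domains and Lattices}\label{sec: flag}
Fix a maximal torus $T\subseteq V$. It is a Cartan subgroup of $G$. Gothic letters denote complexified Lie algebras unless they are said to be real. The complex structure of $D$ is given by a parabolic subalgebra $\fv\oplus\fn_D$, whose nilradical $\fn_D$ is the space of $(0,1)$-vectors at the base point.

Choose a Borel subalgebra $\ft\oplus\fn$ with $\fn_D\subseteq\fn$. Let $\Delta^+$ be the set of roots of $\fn$ and $\rho$ their half sum. Then $J=-i$ on $\fn\cap\fm$ and $J=i$ on $\bar\fn\cap\fm$. Let $W_K\subseteq W$ be the Weyl groups of $\fk$ and $\fg$, and put
\[
w\cdot\nu=w(\nu+\rho)-\rho,\qquad W^V=\{w\in W: w\Delta^+\supseteq\Delta^+(\fv)\}.
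\]
We write $V_\nu$ for the irreducible $V$-module of highest weight $\nu$, with trivial action of $\fn_D$. Throughout, $\lambda$ is the highest weight of the \emph{dual} $E^*$. For $w\in W^V$, the holomorphic bundle $\cE_w$ on $X$ is the one induced by $V_{w\cdot\lambda}^*$.

For a unitary representation $\pi$ of $G$ with smooth vectors $\pi^\infty$, let $C(\pi,E)$ be the double complex of $G$-equivariant smooth forms on $D$ with values in $\pi^\infty\otimes E$. Its total complex is the relative Lie algebra complex $C^\bullet(\fg,\fv;\pi^\infty\otimes E)$. The Killing form identifies the holomorphic cotangent space with $\fn_D$, and
\begin{equation}\label{eq: E1}
E_1^{p,q}(C(\pi,E))=H^q(\fn_D,\pi^\infty\otimes\Lambda^p\fn_D\otimes E)^V .
\end{equation}
For $\pi=L^2(\Gamma\backslash G)$ we obtain the double complex $A_X(E)$ of $E$-valued forms on $X$ (cf. \cite[Ch. VII]{BW}). This representation is a Hilbert sum of irreducible ones, with finite multiplicities $m(\pi)$. The next lemma is the usual argument for Matsushima's formula. It only needs $V$ to be compact and $\Gamma$ to be cocompact, and we use it for other groups in section \ref{sec: mixed}.

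\begin{lem}\label{lem: decomposition}
The double complex $A_X(E)$ is the direct sum of finitely many $C(\pi,E)^{\oplus m(\pi)}$, with $\pi$ irreducible, and a double complex with $E_1=0$. Likewise,
\[
H^q(X,\cE_w)=\bigoplus_\pi \big(H^q(\fn_D,\pi^\infty\otimes V_{w\cdot\lambda}^*)^V\big)^{\oplus m(\pi)}.
\]
\end{lem}
\begin{proof}
Choose invariant metrics on the homogeneous bundles involved. The orthogonal projections onto closed $G$-invariant subspaces of $L^2(\Gamma\backslash G)$ preserve smooth functions and commute with $\del$, $\delbar$ and $\delbar^*$. They therefore preserve the finite-dimensional space of $\delbar$-harmonic forms. Hence this space involves only finitely many irreducible summands, and their orthogonal complement has no $\delbar$-cohomology.
\end{proof}

We use the lemma of Casselman and Osborne \cite{CO} in the following form. For a module $M$ over a reductive Lie algebra with Borel subalgebra $\ft\oplus\fn$, the centre of the enveloping algebra acts on the weight space $H^q(\fn,M)_\nu$ by the infinitesimal character $\nu+\rho$. In particular, the Casimir element $\Omega$ acts by $|\nu+\rho|^2-|\rho|^2$. Denote by $\pi_K$ the space of $K$-finite vectors of $\pi$.

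\begin{lem}\label{lem: comparison}
For $\pi$ irreducible and unitary, $H^q(\fn_D,\pi^\infty\otimes V_\nu^*)^V\cong H^q(\fn,\pi_K)_\nu$. This space vanishes unless $\pi$ has infinitesimal character $\nu+\rho$.
\end{lem}
\begin{proof}
Let $M\subseteq\pi^\infty$ be the $\fg$-module of $V$-finite vectors. The left hand side is $\Hom_V(V_\nu,H^q(\fn_D,M))$. By Kostant's theorem \cite{Ko}, the $\fv$-dominant weight $\nu$ occurs in $H^i(\fn\cap\fv,V_{\nu'})$ only for $i=0$ and $\nu'=\nu$. So the Hochschild--Serre spectral sequence of the ideal $\fn_D\subseteq\fn$ identifies the left hand side with $H^q(\fn,M)_\nu$.

It remains to show that $H^\bullet(\fn,Q)=0$ for $Q=M/\pi_K$. Let $\Omega_K$ be the Casimir element of $\fk$ for the Killing form of $\fg$. On $\pi$ it has discrete spectrum, with finite multiplicities. Since $\Omega$ acts by a scalar and $\Omega-2\Omega_K$ is Nelson's Laplacian, $\pi^\infty$ is the intersection of the domains of the powers of $\Omega_K$. Hence, for every $c\in\C$, the operator $\Omega_K-c$ has a $K$-equivariant inverse on the orthogonal complement in $\pi^\infty$ of finitely many $K$-types. Thus it is bijective on $Q$.

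By the lemma of Casselman and Osborne for $\fk$, the operator $\Omega_K$ is a scalar on each weight space of $H^\bullet(\fn\cap\fk,Q)$. So this cohomology vanishes. As $\fn\cap\fk$ acts nilpotently on $\fn$, also $H^\bullet(\fn\cap\fk,\Lambda^a(\fn/\fn\cap\fk)^*\otimes Q)=0$ for all $a$. These spaces form the first page of the Hochschild--Serre spectral sequence converging to $H^\bullet(\fn,Q)$. The last assertion is the lemma of Casselman and Osborne for $\fg$.
\end{proof}

\subsection{Cohomological Representations}\label{sec: reps}
Let $\fq=\fc\oplus\fu$ be a parabolic subalgebra with Levi factor $\fc\supseteq\ft$, and let $2\rho_\fq$ be the sum of the roots of $\fu\cap\fm$. Let $\mu$ be a character of $T$ which is orthogonal to the roots of $\fc$ and pairs non-negatively with those of $\fu$. By \cite[Theorem 5.3]{VZ} there is a unique irreducible $(\fg,K)$-module $A_\fq(\mu)$ with the following properties, where highest weights refer to a positive system containing the roots of $\fu$.
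\begin{enumerate}
\item[(a)] It has the infinitesimal character of the finite-dimensional representation with extreme weight $\mu$.
\item[(b)] It contains the $K$-type of highest weight $\mu+2\rho_\fq$.
\item[(c)] The highest weight of each of its $K$-types is $\mu+2\rho_\fq$ plus a sum of roots of $\fu\cap\fm$.
\end{enumerate}
We put $A_\fq=A_\fq(0)$.

\begin{thm}[Salamanca-Riba \cite{SR}]\label{thm: SR}
If an irreducible unitary representation $\pi$ has the infinitesimal character of $E^*$, then $\pi_K\cong A_\fq(\mu)$ for some $\fq$ and $\mu$ as above, with $\mu$ an extreme weight of $E^*$.
\end{thm}

Let $\cP(\fq)$ be the set of positive systems $\Psi$ that contain the roots of the nilradical $\fu'$ of some $W_K$-conjugate $\fq'$ of $\fq$. Conjugate parabolic subalgebras with a common Borel subalgebra coincide, so $\Psi$ determines $\fq'$. Let $U_\Psi\subseteq\Psi$ be the set of roots of $\fu'\cap\fm$, and put
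\[
a(\Psi)=|U_\Psi\setminus\Delta^+|,\qquad b(\Psi)=|U_\Psi\cap\Delta^+|,\qquad j(\Psi)=|\Psi\setminus(U_\Psi\cup\Delta^+)|.
\]
With $r=\dim(\fu\cap\fm)$ and $\Psi=w\Delta^+$, we have
\begin{equation}\label{eq: abj}
a(\Psi)+b(\Psi)=r,\qquad a(\Psi)+j(\Psi)=\ell(w).
\end{equation}

\section{Flag Domain Case}
In this section $\pi$ is any irreducible unitary representation of $G$, and $\tau$ denotes the action on $E$. Then $\pi(\Omega)$ and $\tau(\Omega)=|\lambda+\rho|^2-|\rho|^2$ are scalars.

\begin{prop}\label{prop: wrong}
If $\pi(\Omega)\neq\tau(\Omega)$, then $E_2(C(\pi,E))=0$.
\end{prop}
\begin{proof}
We use the classical homotopy (cf. \cite[II.2]{BW}). For $x\in\fg$, let $\iota_x$ and $L_x$ be the contraction with and the Lie derivative along the corresponding vector field on $D$. An equivariant form $\omega$ satisfies $L_x\omega=(\pi(x)+\tau(x))\omega$. Let $(x_i)$ and $(x^i)$ be dual bases of $\fg$ for the Killing form, and put
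\[
h=\sum_i\big(\pi(x^i)-\tau(x^i)\big)\,\iota_{x_i}.
\]
Since $\sum x^i\otimes x_i$ is invariant, $h$ preserves equivariant forms. Its components have bidegrees $(-1,0)$ and $(0,-1)$. By Cartan's formula,
\[
(dh+hd)\omega=\sum_i\big(\pi(x^i)-\tau(x^i)\big)\big(\pi(x_i)+\tau(x_i)\big)\omega=\big(\pi(\Omega)-\tau(\Omega)\big)\omega .
\]
Now apply Lemma \ref{lem: homotopy}.
\end{proof}

\begin{prop}\label{prop: right}
If $\pi(\Omega)=\tau(\Omega)$, then
\[
E_1^{p,q}(C(\pi,E))\cong\bigoplus_{w\in W^V,\ \ell(w)=p}H^q(\fn,\pi_K)_{w\cdot\lambda}.
\]
\end{prop}
\begin{proof}
Let $B_p\subseteq Z_p\subseteq\Lambda^p\fn_D\otimes E$ be the boundaries and cycles of the complex computing $H_\bullet(\fn_D,E)$. They are $(\fv\oplus\fn_D)$-submodules. By Kostant \cite[Theorems 5.7 and 5.14]{Ko},
\[
Z_p/B_p\cong\bigoplus_{w\in W^V,\ \ell(w)=p}V_{w\cdot\lambda}^*,
\]
and each composition factor $V_\nu^*$ of $B_p$ or of $(\Lambda^p\fn_D\otimes E)/Z_p$ satisfies $|\nu+\rho|<|\lambda+\rho|$. By Lemma \ref{lem: comparison} and the assumption on $\pi(\Omega)$, the latter factors contribute nothing to \eqref{eq: E1}, in any degree. So we may replace $\Lambda^p\fn_D\otimes E$ by $Z_p/B_p$ in \eqref{eq: E1}, and apply Lemma \ref{lem: comparison} once more.
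\end{proof}

The main step is the computation of the right hand side. No compatibility between $\fq$ and $\fn$ is assumed.

\begin{thm}\label{thm: ncoh}
Let $\mu$ be an extreme weight of $E^*$ for which $A_\fq(\mu)$ is defined. Let $w\in W$ and $\Psi=w\Delta^+$. Then $H^q(\fn,A_\fq(\mu))_{w\cdot\lambda}$ is one-dimensional if $\Psi\in\cP(\fq)$ and $q=b(\Psi)+j(\Psi)$, and it is zero otherwise.
\end{thm}
\begin{proof}
Let $\mathcal U$ be the quotient of $U(\fg)$ by the ideal generated by the central elements annihilating $E^*$. Let $M(\nu)$ be the Verma module of highest weight $\nu$ for $\ft\oplus\fn$.

\medskip
{\em Claim 1. For every $\mathcal U$-module $N$ we have $H^q(\fn,N)_{w\cdot\lambda}\cong\Ext^q_{\mathcal U}(M(w\cdot\lambda),N)$.}
The associated graded algebra of $\mathcal U$ is the coordinate ring of the nilpotent cone, a complete intersection of dimension $2\dim\fn$. The linear functions given by $\fn$ cut out the subvariety $\fn$ of this cone, so a basis of $\fn$ is a regular sequence. Hence the standard complex $\mathcal U\otimes\Lambda^\bullet\fn$ is a free resolution of $\mathcal U/\mathcal U\fn$, and
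\[H^q(\fn,N)=\Ext^q_{\mathcal U}(\mathcal U/\mathcal U\fn,N).\]
The action of $\ft$ on the left is induced by right multiplication on $\mathcal U/\mathcal U\fn$. Since $\lambda+\rho$ is regular, the Harish-Chandra isomorphism gives $\mathcal U/\mathcal U\fn=\bigoplus_{w\in W}M(w\cdot\lambda)$, with $\ft$ acting from the right by $w\cdot\lambda$ on the corresponding summand. This proves the claim.

\medskip
Let $\cB$ be the variety of Borel subalgebras of $\fg$ and $\cL$ the line bundle with $H^0(\cB,\cL)=E^*$. Denote by $x_\Psi\in\cB$ the Borel subalgebra with roots $-\Psi$. The tangent space at $x_\Psi$ has the weights $\Psi$, and the fibre of $\cL$ has weight $w\lambda$. By Beilinson and Bernstein \cite{BB}, the functor
\[\Phi(\mathcal M)=H^0(\cB,\mathcal M\otimes\cL)\]
is an equivalence from quasi-coherent $\mathcal D_\cB$-modules to $\mathcal U$-modules. Let $s:\Sigma=\exp(\fn)x_\Psi\to\cB$ be the inclusion of the Schubert cell, which has codimension $\ell(w)$. Then $\Phi(s_!\cO_\Sigma)=M(w\cdot\lambda)$, see \cite[Ch. 11 and 12]{HTT}.

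Let $i:Y\to\cB$ be the inclusion of the set of Borel subalgebras contained in a $K_\C$-conjugate of the opposite parabolic $\bar\fq$. The orbit $K_\C\cdot\bar\fq$ is a flag variety of $K_\C$, and $Y$ is a bundle over it whose fibre is the flag variety of $\fc$. So $Y$ is smooth, connected and projective. Its $T$-fixed points are the $x_\Psi$ with $\Psi\in\cP(\fq)$, and its tangent space at such a point has the weights $\Psi\setminus U_\Psi$.

\medskip
{\em Claim 2. We have $\Phi(i_+\cO_Y)\cong A_\fq(\mu)$.}
This is a well-known form of the duality theorem of \cite{HMSW}. We check it directly in order to fix the signs. The module $\Phi(i_+\cO_Y)$ is irreducible by Kashiwara's equivalence, and it satisfies (a). The sheaf $i_+\cO_Y\otimes\cL$ has an increasing filtration with graded pieces
\[\operatorname{Sym}^k\mathcal N\otimes\det\mathcal N\otimes\cL|_Y,\qquad k\geq0,\]
where $\mathcal N$ is the normal bundle of $Y$. These pieces are pulled back from $K_\C\cdot\bar\fq$, and their fibres at $\bar\fq$ are $\operatorname{Sym}^k(\fu\cap\fm)\otimes\C_{\mu+2\rho_\fq}$ as $T$-modules. The highest weight of any $K$-type in their spaces of sections is a weight of this fibre, which gives (c). The weight $2\rho_\fq$ is $\fk$-dominant because the line $\Lambda^r(\fu\cap\fm)$ is stable under $\fq\cap\fk$. So the Borel--Weil theorem, applied to the subsheaf with $k=0$, gives (b).

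\medskip
{\em Claim 3. The space $H^q(\fn,A_\fq(\mu))_{w\cdot\lambda}$ is dual to $H_c^{\dim Y+\dim\Sigma-q}(\Sigma\cap Y,\C)$.}
By the first two claims this space is $\Ext^q_{\mathcal D}(s_!\cO_\Sigma,i_+\cO_Y)$. By the Riemann--Hilbert correspondence \cite[Ch. 7]{HTT} and adjunction, it equals
\[
\Hom\big(s_!\C_\Sigma[\dim\Sigma],\,i_*\C_Y[\dim Y+q]\big)=\Hom\big(i^*s_!\C_\Sigma,\,\C_Y[\dim Y-\dim\Sigma+q]\big).
\]
The sheaf $i^*s_!\C_\Sigma$ is the extension by zero of the constant sheaf on $\Sigma\cap Y$. Since $Y$ is smooth, its dualising complex is $\C_Y[2\dim Y]$, and the claim follows from Verdier duality.

\medskip
The cell $\Sigma$ is the attracting set of $x_\Psi$ for a strictly dominant one-parameter subgroup of $T_\C$. This subgroup preserves the closed subvariety $Y$, because $T\subseteq K$. So $\Sigma\cap Y$ is empty unless $x_\Psi\in Y$, that is, unless $\Psi\in\cP(\fq)$. In that case, by Bia\l ynicki-Birula \cite{Bi}, it is an affine space of dimension $e=|(\Psi\setminus U_\Psi)\cap\Delta^+|$. Its compactly supported cohomology is one-dimensional and lies in degree $2e$. Since $\dim\Sigma=e+b(\Psi)$ and $\dim Y=e+j(\Psi)$, Claim 3 finishes the proof.
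\end{proof}

\begin{thm}\label{thm: unitary}
For every irreducible unitary $\pi$, the spectral sequence of $C(\pi,E)$ degenerates at the second page, and
\[
E_2^{p,q}(C(\pi,E))\cong\bigoplus_{w\in W^V,\ \ell(w)=p}H^q(\fn,\pi_K)_{w\cdot\lambda}.
\]
\end{thm}
\begin{proof}
If $\pi(\Omega)\neq\tau(\Omega)$, both sides vanish by Proposition \ref{prop: wrong} and Lemma \ref{lem: comparison}. Otherwise the right hand side is $E_1^{p,q}$, by Proposition \ref{prop: right}. If it is non-zero for some $(p,q)$, then $\pi$ has infinitesimal character $\lambda+\rho$, so $\pi_K\cong A_\fq(\mu)$ by Theorem \ref{thm: SR}. By Theorem \ref{thm: ncoh} and \eqref{eq: abj}, the first page is then concentrated in the total degrees $r+2j(\Psi)$. These all have the same parity, so $E_1=E_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: deg}]
Sum Theorem \ref{thm: unitary} over $\pi$, using Lemmas \ref{lem: decomposition} and \ref{lem: comparison}. The isomorphism does not depend on the decomposition of $L^2(\Gamma\backslash G)$: the second page is the $\tau(\Omega)$-eigenspace of the Casimir element on the first, and one passes to the subquotient $Z_p/B_p$ of $\Omega^p\otimes E$.
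\end{proof}

The proof also computes the second page. The multiplicities below are the same ones that determine $H^\bullet(\Gamma,E)$ through Matsushima's formula.

\begin{cor}\label{cor: formula}
We have
\[
\sum_{p,q}\dim E_2^{p,q}\,x^py^q=\sum_{\pi}m(\pi)\sum_{\substack{\Psi\in\cP(\fq)\\ \Psi\supseteq\Delta^+(\fv)}}x^{a(\Psi)}y^{b(\Psi)}(xy)^{j(\Psi)}.
\]
Here $\pi$ runs over the irreducible unitary representations with the infinitesimal character of $E^*$, and $\fq$ is chosen so that $\pi_K\cong A_\fq(\mu)$.
\end{cor}

For example, let $X$ be the twistor space of a closed oriented hyperbolic $4$-manifold with Betti numbers $b_k$, and write $e^{p,q}=\dim E_2^{p,q}$ for $E=\C$. The formula gives
\[
e^{0,1}=e^{1,2}=e^{2,1}=e^{3,2}=b_1,\quad e^{0,2}=e^{3,1}=\tfrac12b_2,\quad e^{1,1}=e^{2,2}=1+\tfrac12b_2,
\]
in agreement with \cite{ES}.

\begin{rem}
We do not determine the rank of $d_1$. For $E=\C$, the proof of Proposition \ref{prop: right} shows that $d_1$ is non-zero only on representations with an integral infinitesimal character of norm less than $|\rho|$, and such a character is singular. For $D=\operatorname{SU}(2,1)/T$ the only possibility is the character $0$, and
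\[h^{1,q}_{\delbar}-e^{1,q}=h^{2,q}_{\delbar}-e^{2,q}=\dim H^q(X,K_X^{1/2}).\]
In the non-classical case, this is the cohomology in which Carayol \cite{Ca} found the totally degenerate limit of discrete series. So $E_1\neq E_2$ whenever that representation occurs in $L^2(\Gamma\backslash G)$.
\end{rem}

\subsection{Variant for Manifolds with Non-zero Euler Characteristic}
We call a compact Hermitian manifold \emph{locally homogeneous} if the holomorphic isometries of its universal cover act transitively.

\begin{thm}\label{thm: euler}
If $X$ is a compact locally homogeneous Hermitian manifold with $\chi(X)\neq0$, then its Fr\"olicher spectral sequence degenerates at the second page.
\end{thm}
\begin{proof}
The double complex of $X$ is a direct summand of that of any finite cover. So we may assume $X=\Gamma\backslash G/V$, where $G$ is the identity component of the group of holomorphic isometries of the universal cover and $V$ is compact and connected. We show that $G/V$ is a flag domain.

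A $V$-invariant complement $\mathfrak w$ of $\fv_\R$ in $\fg_\R$ defines a connection on the $V$-bundle $\Gamma\backslash G\to X$, with curvature $\Theta(x,y)=-[x,y]_{\fv}$ for $x,y\in\mathfrak w$. By Gauss--Bonnet, its Pfaffian is a non-zero form of top degree.

Let $\fa\subseteq\fg_\R$ be an abelian ideal. For $x\in\fa\cap\fv_\R$, the operator $\operatorname{ad}x$ is both nilpotent and semisimple. So $x$ is central and acts trivially on $G/V$, which forces $x=0$. We can therefore choose $\mathfrak w\supseteq\fa$. Then $\Theta(x,\cdot)=0$ for $x\in\fa$, and hence $\fa=0$. Thus $G$ is semisimple.

A maximal torus $T\subseteq V$ fixes no non-zero vector of $\mathfrak w$, since otherwise the Pfaffian would vanish on $\ft$ and hence on $\fv$. So $T$ is a compact Cartan subgroup. It contains the centre of $G$, which is therefore trivial, and $G$ is linear. The subalgebra of $\fg$ defining the complex structure contains $\ft$, spans $\fg$ together with its conjugate, and meets its conjugate in $\fv$. It is thus parabolic with Levi factor $\fv$. After a further finite cover $\Gamma$ is torsion-free, and Theorem \ref{thm: deg} applies.
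\end{proof}

The examples in \cite{Pi,BR} show that the condition $\chi(X)\neq0$ cannot be dropped.

\section{Purity}
We return to $X=\Gamma\backslash D$ and take $E=\C$. By Lemma \ref{lem: decomposition} and Theorem \ref{thm: unitary}, the cohomology of $X$, with both filtrations, is the direct sum of the cohomologies of the $C(\pi,\C)$, for those summands $\pi$ of $L^2(\Gamma\backslash G)$ with $\pi_K\cong A_\fq$. We first need a description of $\fk_J$.

\begin{lem}\label{lem: kJ}
Let $U\subseteq\fm$ be a $T$-stable subspace. If $U$ is stable under all $K$-conjugates of $J$, then it is stable under $\fk_J$.
\end{lem}
\begin{proof}
Both $U$ and $J$ split according to the simple factors of $G$, so we may assume that $G$ is simple and non-compact. Regard $\fk_\R$ as a subalgebra of $\mathfrak{so}(\fm_\R)$. Let $\fh\subseteq\mathfrak{so}(\fm_\R)$ be the real subalgebra generated by the $K$-conjugates of $J$. It preserves $U$, and it is an ideal of $\fh+\fk_\R$. Hence $\fh+\fk_\R=\fh\oplus\fh^\perp$ is a sum of commuting ideals. Let $\phi:\fk_\R\to\fh$ and $\psi:\fk_\R\to\fh^\perp$ be the projections.

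Put $\fm'=\fm$ if $\fk$ is semisimple. Otherwise let $\fm'$ be one of the two eigenspaces of the centre of $\fk$. In both cases $\fm'$ is an irreducible $\fk$-module and $\fm=\fm'+\bar\fm'$. The centre of $\fk$ lies in $\ft$, so it commutes with $J$ and its conjugates. Therefore $\fh+\fk_\R$ preserves $\fm'$ and acts faithfully on it. As $\phi$ and $\psi$ commute, we have $\fm'=P\otimes Q$, where $P$ and $Q$ are irreducible $\fk$-modules through $\phi$ and $\psi$ respectively.

Let $\fk_1$ be a simple ideal of $\fk_\R$. If it acted non-trivially on both $P$ and $Q$, then $\End P$ and $\End Q$ would both contain the trivial representation and the adjoint representation of $\fk_1$. This would give $\dim\End_\fk(P\otimes Q)\geq2$, contradicting irreducibility. So either $\phi(\fk_1)=0$, in which case $\fk_1$ commutes with $J$, or $\psi(\fk_1)=0$, in which case $\fk_1\subseteq\fh$. Hence $\fk_J\subseteq\fh\otimes\C$.
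\end{proof}

\begin{prop}\label{prop: pure}
If $\pi_K\cong A_\fq$, then the cohomology of $C(\pi,\C)$ is pure if and only if $\fu\cap\fm$ is stable under $\fk_J$.
\end{prop}
\begin{proof}
Write $H^k$ for this cohomology. By Theorems \ref{thm: ncoh} and \ref{thm: unitary}, it lives in the degrees $r+2j$ with $j\geq0$. The jumps of $F$ on $H^{r+2j}$, counted with multiplicity, are the numbers $a(\Psi)+j$, where $\Psi\in\cP(\fq)$ contains $\Delta^+(\fv)$ and $j(\Psi)=j$. The same theorems apply to the conjugate complex structure, with $-\Delta^+$ in place of $\Delta^+$. This exchanges $a$ and $b$, so the jumps of $\bar F$ on $H^{r+2j}$ are of the form $b(\Psi)+j$ with $\Psi\in\cP(\fq)$.

Suppose that $\fu\cap\fm$ is stable under $\fk_J$. Then all its $K$-conjugates are conjugates by elements commuting with $J$. Hence $a$ and $b$ are constant on $\cP(\fq)$, and $H^{r+2j}$ is pure of type $(a+j,b+j)$.

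Suppose conversely that the cohomology is pure. There is exactly one $\Psi_+\in\cP(\fq)$ with $\Psi_+\setminus U_{\Psi_+}\subseteq\Delta^+$, corresponding to the open cell of $Y$. It contains $\Delta^+(\fk)$. Define $\Psi_-$ in the same way using $-\Delta^+$. Then $H^r$ is a line on which $F$ jumps at $a(\Psi_+)$ and $\bar F$ at $b(\Psi_-)$. Purity gives $a(\Psi_+)+b(\Psi_-)=r$, that is,
\begin{equation}\label{eq: extremes}
a(\Psi_+)=a(\Psi_-),\qquad b(\Psi_+)=b(\Psi_-).
\end{equation}
On the flag variety $K_\C\cdot\fq$, consider the upper semicontinuous functions
\[
\alpha(\fq')=\dim(\fu'\cap\fm\cap\bar\fn),\qquad\beta(\fq')=\dim(\fu'\cap\fm\cap\fn).
\]
At the points $\fq_\pm$ determined by $\Psi_\pm$, their values are $a(\Psi_\pm)$ and $b(\Psi_\pm)$. The function $\beta$ is invariant under the Borel subgroup of $K_\C$ with roots $\Delta^+(\fk)$. The point $\fq_+$ lies in the closure of every orbit of this subgroup, and $\fq_-$ lies in the open orbit. So $b(\Psi_-)\leq\beta\leq b(\Psi_+)$. In the same way, $a(\Psi_+)\leq\alpha\leq a(\Psi_-)$.

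By \eqref{eq: extremes}, both functions are constant and $\alpha+\beta=r$. Hence every $K$-conjugate of $\fu\cap\fm$ is the sum of its intersections with the two eigenspaces of $J$. Equivalently, $\fu\cap\fm$ is stable under every $K$-conjugate of $J$, and Lemma \ref{lem: kJ} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pure}]
The first part follows from Theorem \ref{thm: deg} and Proposition \ref{prop: pure}.

If $\fk_J=\fk$, then $\fk$ is semisimple, so the part of $\fm$ in each simple factor of $\fg$ is irreducible. As $\fu\cap\fm$ is isotropic, it is $\fk$-stable only if it is zero, that is, only if $A_\fq$ is trivial. By Matsushima's formula and \cite{VZ}, no non-trivial $A_\fq$ occurs exactly when $H^\bullet(\fg,\fk;\C)\to H^\bullet(\Gamma,\C)$ is an isomorphism. This proves the second part.

For the third part take $\fq=\ft\oplus\fn$, so that $A_\fq$ belongs to the discrete series. An ideal of $\fk_\R$ preserving $\fn\cap\fm$ also preserves $\bar\fn\cap\fm$, and hence commutes with $J$. So $\fn\cap\fm$ is not $\fk_J$-stable when $\fk_J\neq0$. The group $\Gamma$ is finitely generated and linear, so it has a tower of finite index normal subgroups with trivial intersection. By DeGeorge and Wallach \cite{DW}, the multiplicity of a discrete series representation in such a tower is asymptotic to a positive multiple of the index. In particular it is eventually non-zero.
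\end{proof}

\begin{rem}
The equality $\fk_J=\fk$ holds for every flag domain of a non-compact $G$ with simple $\fk$. For instance, the twistor space of a closed oriented hyperbolic $2n$-manifold $M$, with $n\geq3$, is a page-$1$-$\del\delbar$-manifold if and only if $M$ is a rational homology sphere. For odd $n$ this never happens, since then $\chi(M)<0$.
\end{rem}

\section{Mixed Case}\label{sec: mixed}
We now prove Theorem \ref{thm: mixed}. Write $L=S\ltimes R$, where $R$ is the radical and $S$ is the Levi subgroup fixed by $G$. Let $K_S\subseteq S$ be a maximal compact subgroup. The complexified Lie algebra of $L$ splits as $\fl^+\oplus\fl^-$ into the commuting ideals of $(1,0)$- and $(0,1)$-vectors. We use the same notation for complex subgroups of $L$.

The following lemma is the second proof of degeneration in \cite[Section 4]{KS}, with coefficients.

\begin{lem}\label{lem: complex}
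For every $(\fs^+\oplus\fs^-,K_S)$-module $M$, the double complex $C^\bullet(\fs^+\oplus\fs^-,M)^{K_S}$ satisfies $E_2=E_\infty$.
\end{lem}
\begin{proof}
Put $H^q=H^q(\fs^-,M)$. The complex $(E_1^{\bullet,q},d_1)$ is $C^\bullet(\fs^+,H^q)^{K_S}$. Since $\fs^-$ acts trivially on $H^q$, the action of $\fs^+$ is the complexified derivative of the locally finite action of $K_S$. So $H^q$ is a sum of finite-dimensional $\fs^+$-modules, and Whitehead's lemma gives
\[E_2^{p,q}=(\Lambda^p\fs^{+*})^{\fs^+}\otimes(H^q)^{K_S}.\]
The invariant forms in the first factor are $d$-closed. The map $\fs^-\to(\fs^+\oplus\fs^-)/\fk_S$ is an isomorphism of $K_S$-modules. Hence restriction to $\fs^-$ is an isomorphism of complexes
\[C^\bullet(\fs^+\oplus\fs^-,\fk_S;M)\longrightarrow C^\bullet(\fs^-,M)^{K_S},\]
and each class in the second factor is represented by the $(0,q)$-part of a $d$-closed form. Taking products, every class in $E_2^{p,q}$ has a $d$-closed representative in $F^p$.
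\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mixed}]
The group $\hat G=G\ltimes L$ acts holomorphically and transitively on $D\times L$, with stabiliser $V$. So the quotient is $X=\Gamma\backslash\hat G/V$, and the $(0,1)$-vectors at the base point form the subalgebra $\fn_D\oplus\fl^-$. Let $\Lambda^p$ be the module of $(p,0)$-covectors at the base point. As in \eqref{eq: E1},
\[
E_1^{p,q}(X)=H^q\big(\fn_D\oplus\fl^-,\,C^\infty(\Gamma\backslash\hat G)\otimes\Lambda^p\big)^V.
\]

Let $R_1$ be the nilradical of $\hat G$, which is that of $R$, and let $R_1\supseteq R_2\supseteq\cdots$ be its lower central series. These are complex subgroups of $L$, normal in $\hat G$. The Levi subgroup $G\times S$ of $\hat G$ has no compact factors, so $\Gamma\cap R_1$ is a lattice in $R_1$ (\cite[Corollary 8.28]{Ra}, see also \cite{Ge}). Consequently $\Gamma\cap R_k$ is a lattice in $R_k$ for all $k$.

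\medskip
{\em Claim 1. Only the $R_1$-invariant functions contribute to $E_1(X)$.}
This is a version in families of Sakane's theorem \cite{Sa}. The fibres of $\Gamma\backslash\hat G/R_{k+1}\to\Gamma\backslash\hat G/R_k$ are compact tori, namely the orbits of the vector group $R_k/R_{k+1}$. Let $C_k$ be the $\hat G$-module of smooth functions on the total space with mean zero on every fibre. Then $C^\infty(\Gamma\backslash\hat G)$ is the direct sum of the $R_1$-invariant functions and the finitely many $C_k$. The algebra $\fr_k^-$ is an ideal in $\fn_D\oplus\fl^-$ and acts nilpotently on $\Lambda^p$. By the Hochschild--Serre spectral sequence, it therefore suffices to show that $H^\bullet(\fr_k^-,C_k)=0$.

Let $(z_i)$ be a basis of $\fr_k^+/\fr_{k+1}^+$. The $z_i$ and $\bar z_i$ act on $C_k$ as commuting $\fr_k^-$-module endomorphisms. The operator $\Box=\sum z_i\bar z_i$ is a smooth family of flat Laplacians on the fibres, so it is bijective on $C_k$. On the other hand, the Lie derivative along a lift of $\bar z_i$ to $\fr_k^-$ is zero on cohomology. It is the sum of $\bar z_i$, acting on the coefficients, and the nilpotent coadjoint action. So each $\bar z_i$ is nilpotent on $H^\bullet(\fr_k^-,C_k)$. Thus $\Box$ is both nilpotent and bijective on this space, and the claim follows.

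\medskip
We have $\hat G/R_1=G\times S\times R/R_1$, with $R/R_1$ abelian. By Claim 1 and Lemma \ref{lem: decomposition}, it remains to treat the summand $A\subseteq A_X$ attached to an irreducible unitary representation $\pi\otimes\sigma\otimes\chi$ of this product. The group $K_S$ commutes with $G$ and normalises $\fl^-$. So it acts holomorphically on $X$ by right translations, and the contractions with its vector fields preserve $A$. By Cartan's formula and Lemma \ref{lem: homotopy}, the connected group $K_S$ acts trivially on the finite-dimensional space $E_2(A)$. Averaging splits $A$ into $A^{K_S}$ and a double complex with $E_2=0$.

\medskip
{\em Claim 2. The double complex $A^{K_S}$ satisfies $E_2=E_\infty$.}
Put
\[B=C^\bullet(\fl^+\oplus\fl^-,\sigma_{K_S}\otimes\chi)^{K_S}.\]
Since $\sigma$ is admissible, $B$ is a finite-dimensional double complex of $G$-modules. As $\hat G$ is a semidirect product, complete reducibility gives isomorphisms of double complexes
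\[
A^{K_S}\cong C^\bullet(\fg,\fv;\pi^\infty\otimes B)\cong\bigoplus_EC(\pi,E)\otimes\Hom_G(E,B),
\]
where $E$ runs over the irreducible finite-dimensional representations of $G$. The first factors satisfy $E_2=E_\infty$ by Theorem \ref{thm: unitary}. The second factors are isomorphic to direct summands of $B$, so it suffices to treat $B$.

Let $C^\pm=C^\bullet(\fr^\pm,d\chi|_{\fr^\pm})$. These are finite-dimensional complexes of $\fs^\pm$-modules, placed in bidegrees $(\bullet,0)$ and $(0,\bullet)$. Write $C^\pm=\bigoplus P^\pm\otimes C(P^\pm)$, with $P^\pm$ irreducible $\fs^\pm$-modules and $C(P^\pm)$ complexes of vector spaces. Since $L=S\ltimes R$,
\[
B\cong\bigoplus_{P^+,P^-}C^\bullet\big(\fs^+\oplus\fs^-,\,\sigma_{K_S}\otimes P^+\otimes P^-\big)^{K_S}\otimes C(P^+)\otimes C(P^-).
\]
In each summand the first factor satisfies $E_2=E_\infty$ by Lemma \ref{lem: complex}. The other two do so because they lie in a single row and a single column. This proves the claim and the theorem.
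\end{proof}

\end{document}
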